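\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathrm R}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Inverse problem for the Malgrange-Galois groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every linear algebraic group is the Galois group of a linear differential equation over $\C(t)$. We address the corresponding question for nonlinear equations and algebraic Lie pseudogroups. We realize every pseudogroup generated by finitely many rational vector fields, and hence every primitive Lie algebra of vector fields. In general, however, the answer is negative, even for transitive pseudogroups of the plane. We determine all transitive Lie algebras of Malgrange-Galois groupoids of area preserving second order equations; the answer involves an arithmetic condition. In any dimension we prove a homogeneity theorem, which excludes the pseudogroups defined by the heat and Helmholtz equations, while that of the wave equation does occur.
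\end{abstract}

\maketitle

\section{Introduction}

We study the inverse problem of nonlinear differential Galois theory: which algebraic Lie pseudogroups are Malgrange-Galois groupoids of differential equations
\begin{equation}\label{eq:system}
\frac{dy}{dt}=F(t,y),
\end{equation}
where $y$ ranges over an algebraic variety of dimension $n$ and $F$ is rational? To make the question independent of the phase space, we compare pseudogroups through their Lie algebras of formal vector fields in $n$ variables. We call \emph{Galois algebra} the transversal Lie algebra of the Galois groupoid of an algebraic foliation. We say that it is \emph{realized over $\C(t)$} if the foliation can be taken of the form \eqref{eq:system}.

A central role is played by the following pseudogroups of $\C^m\times\C$, attached to non-constant polynomials $P\in\C[\xi_1,\dots,\xi_m]$:
$$
\mathcal G_P=\big\{(x,z)\mapsto (x+a,\;z+u(x))\ \mid\ a\in\C^m,\ P(\partial)u=0\big\}.
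$$
They are transitive and defined by algebraic differential equations. The Lie algebra of $\mathcal G_P$ is
$$
L_P=\langle\partial_{x_1},\dots,\partial_{x_m}\rangle\ltimes\{u\,\partial_z\mid u\in\C[[x]],\ P(\partial)u=0\}.
$$
For $m=1$, let $d(P)$ be the dimension of the $\Q$-vector space spanned by the inverses of the non-zero roots of $P$. We call $P$ \emph{admissible} if its non-zero roots are simple and
$$
d(P)\le 2,\qquad\text{with } d(P)\le 1 \text{ if $0$ is a multiple root}.
$$
Our main result solves the inverse problem for transitive Lie algebras in the class to which the Painlev\'e equations belong, that of second order equations preserving an area form.

\medskip
{\noindent\bf Theorem \ref{th:main}. }{\it Let $L$ be a closed transitive Lie algebra of area preserving formal vector fields in two variables. If $L$ is conjugate to $L_P$ with $P$ not admissible, then $L$ is not the Galois algebra of any algebraic foliation. In all other cases $L$ is realized over $\C(t)$.}
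\medskip

For instance, the roots $1,\pi,\frac{\pi}{1+\pi}$ occur, and the roots $1,\pi,1+\pi$ do not. It follows that a finite dimensional Galois algebra need not be the Lie algebra of an algebraic group. We also find that exactly one Lie algebra of dimension three is not a Galois algebra (Corollary \ref{co:three}).

In arbitrary dimension we have an existence theorem. It covers all the primitive Lie algebras, including the six infinite series of Cartan (Corollary \ref{co:primitive}).

\medskip
{\noindent\bf Theorem \ref{th:realization}. }{\it Let $Y_1,\dots,Y_s$ be rational vector fields on a variety $V$. For all but countably many $\varepsilon\in\C$, the transversal Galois groupoid of
$$
\frac{\partial}{\partial t}+\varepsilon\sum_{i=1}^s\frac{Y_i}{t-i}
$$
is the smallest $\mathcal D$-groupoid on $V$ whose Lie algebra contains $Y_1,\dots,Y_s$.}
\medskip

We also prove a restriction satisfied by every Galois algebra (Theorem \ref{th:cone}). For the algebras $L_P$ it gives the following.

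\medskip
{\noindent\bf Corollary \ref{co:pde}. }{\it Let $P$ be irreducible of degree at least $2$. If $L_P$ is a Galois algebra then $P$ is homogeneous. Conversely, if $P$ is homogeneous and $m\le3$ or $\deg P=2$, then $L_P$ is realized over $\C(t)$.}
\medskip

We now place these results among earlier ones. For linear equations over $\C(t)$ the inverse problem was solved by C. and M. Tretkoff \cite{TT}, and J. Hartmann \cite{Ha} treated all algebraically closed fields of constants of characteristic zero. Every linear algebraic group occurs. In the parameterized theory of P. J. Cassidy and M. F. Singer \cite{CS} some groups are missing \cite{Si}. Seen as pseudogroups these are intransitive, since they fix the parameters.

The nonlinear theory goes back to J. Drach and E. Vessiot, and was given its present form by H. Umemura \cite{Um} and B. Malgrange \cite{Ma1,Ma2}. Work on it has concentrated on the direct problem. G. Casale \cite{Ca1} described the Galois groupoids of codimension one foliations. The groupoids of Painlev\'e equations were computed by Casale \cite{Ca2}, by S. Cantat and F. Loray \cite{CL}, and by Casale and D. Davy \cite{CD}. That of the Painlev\'e VI family with its parameters was computed by D. Bl\'azquez-Sanz, Casale and J. S. D\'iaz Arboleda \cite{BCD}, whose description of the groupoid by differential invariants is our starting point. Non-algebraic Lie algebras were known to occur for rational parallelisms \cite{BC}, and transversely Lie foliations without first integrals are studied in \cite{BP}. We know of no earlier example of a transitive algebraic pseudogroup whose Lie algebra is not a Galois algebra.

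The proof of Theorem \ref{th:realization} is a first order refinement of the specialization argument of \cite{CD}. Both obstructions come from the fact that a Galois algebra has algebraic Maurer-Cartan forms with no rational first integral. For $m=1$ we combine this with the structure theorem of F. Loray, J. V. Pereira and F. Touzet \cite{LPT} for flat connections of rank two (see also \cite{CP}). Theorem \ref{th:cone} is a counterpart of D. Arapura's theorem \cite{Ar} on the characteristic varieties of quasi-projective manifolds. Its proof adapts to irregular connections C. Simpson's idea \cite{Sim} of comparing the de Rham and Betti descriptions of a jump locus.

We do not classify Galois algebras in all dimensions, nor the finite groups of components of Galois groupoids.

\subsection{Organization of the paper} In \S\ref{s:galois} we define Galois algebras and construct their structure forms. Theorem \ref{th:realization} is proved in \S\ref{s:realization}, the main theorem in \S\ref{s:plane}, and the homogeneity theorem in \S\ref{s:cone}. Appendix \ref{a:list} lists the transitive area preserving Lie algebras of the plane. Appendix \ref{a:ray} contains a topological lemma on twisted de Rham cohomology.

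\subsection{Notation and conventions} Varieties are complex and irreducible, and we replace them by dense smooth open subsets when needed. A very general point is one outside a suitable countable union of proper subvarieties. We write $W_n$ for the Lie algebra of formal vector fields at $0\in\C^n$, with its adic topology, and $\Gamma$ for the group of formal automorphisms of $(\C^n,0)$. Conjugate means conjugate under $\Gamma$. A subalgebra $L\subset W_n$ is transitive if its values at $0$ fill $\C^n$. It is primitive if moreover the subalgebra $L_0$ of fields vanishing at $0$ is maximal. The continuous dual of $L$ is $L^*$. For a field $K\supset\C$, $\Omega^\bullet_K$ is the complex of K\"ahler forms over $\C$.

\section{Galois algebras}\label{s:galois}

\subsection{Transversal frames}
Let $\F$ be a regular algebraic foliation of codimension $n$ on a variety $M$. A transversal frame at $p\in M$ is a formal isomorphism $r$ from $(\C^n,0)$ to the local leaf space at $p$. The $k$-jets $r_k$ of transversal frames form an algebraic principal bundle $\R_k\F\to M$. Holonomy lifts $\F$ to an algebraic foliation $\F^{(k)}$ of the same rank on $\R_k\F$. For equation \eqref{eq:system} on $M=\C\times V$ we have $\R_k\F=\C\times\R_kV$, where $\R_kV$ is the usual frame bundle, and $\F^{(k)}$ is given by the variational equation of order $k$.

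The projective limit $\R\F$ carries the canonical $W_n$-valued form $\omega_r(\dot r)=(Dr)^{-1}\dot r$. Each coefficient of $\omega$ is a regular algebraic $1$-form on some $\R_k\F$. The form $\omega$ is $\Gamma$-equivariant and invariant under holonomy, its kernel is the lifted foliation, and
\begin{equation}\label{eq:MC}
d\omega(v,w)=[\omega(v),\omega(w)].
\end{equation}

Let $\mathbb F_k\subset\C(\R_k\F)$ be the field of rational first integrals of $\F^{(k)}$. The transversal Galois groupoid of $\F$ is the groupoid of formal maps between local leaf spaces that fix all the $\mathbb F_k$. See \cite{Ma1}, and \cite[\S3]{BCD}, \cite[Th\'eor\`eme 3.16]{CD} for the description by invariants. Its Lie algebra, read in a very general frame $r$, is the closed subalgebra
$$
L_r=\{\omega(v)\mid v\in T_r\R\F,\ v\cdot\mathbb F_k=0\text{ for all }k\}\subset W_n .
$$
It is transitive exactly when $\F$ has no non-constant rational first integral.

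\begin{definition}
A closed subalgebra of $W_n$ is a \emph{Galois algebra} if it is conjugate to $L_r$ for some foliation $\F$ and a very general frame $r$.
\end{definition}

Let $Q_k$ be the Zariski closure of the leaf of $\F^{(k)}$ through $r_k$. By a theorem of Bonnet \cite{Bo}, the Zariski closure of a very general leaf of an algebraic foliation is a level set of its field of rational first integrals. Hence
\begin{equation}\label{eq:closure}
L_r=\omega(T_rQ),\qquad\text{where } T_rQ=\varprojlim T_{r_k}Q_k .
\end{equation}

\subsection{Structure forms}
The next proposition is the only property of Galois algebras used in our negative results. It involves only the topological Lie algebra $L$, and not its embedding in $W_n$.

\begin{proposition}\label{pr:forms}
Let $L$ be a Galois algebra. There are an algebraically closed field $K\supset\C$ and a $\C$-linear map $L^*\to\Omega^1_K$, $\varphi\mapsto\omega_\varphi$, such that:
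\begin{itemize}
\item[(a)] if $\varphi([\cdot,\cdot])=\sum_i\varphi_i'\wedge\varphi_i''$ on $L$, then $d\omega_\varphi=\sum_i\omega_{\varphi'_i}\wedge\omega_{\varphi''_i}$;
\item[(b)] $\C$-independent elements of $L^*$ give $K$-independent forms;
\item[(c)] if $f\in K$ and $df$ is in the $K$-span of the forms $\omega_\varphi$, then $f\in\C$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $L=L_r$. Let $\ell\subset\R\F$ be the leaf of $r$ and $\ell_k$ its image in $\R_k\F$. Each $Q_k$ is irreducible, and $Q_{k+1}$ dominates $Q_k$. Local flows along the foliation preserve the $Q_k$ and $\omega$, and they act transitively on $\ell$. Since $\ell_k$ is Zariski dense in $Q_k$, it follows that at every point $r'$ of $\ell$ the $Q_k$ are smooth, the maps $Q_{k+1}\to Q_k$ are submersions, and $\omega(T_{r'}Q)=L$.

Let $K$ be an algebraic closure of $K_0=\bigcup_k\C(Q_k)$. Extend $\varphi\in L^*$ to a continuous form $\tilde\varphi$ on $W_n$, and let $\omega_\varphi$ be the restriction of $\tilde\varphi\circ\omega$ to $Q_k$ for large $k$. Two extensions give the same form at the points of $\ell_k$, and hence on $Q_k$. In the same way \eqref{eq:MC} gives (a). Independent elements of $L^*$ give forms that are independent at $r$, whence (b).

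Rational vector fields tangent to $\F$ lift to derivations of $K_0$, and so of $K$, on which the $\omega_\varphi$ vanish. If $f$ is as in (c), these derivations kill $f$, and therefore the coefficients of its minimal polynomial over $K_0$. These coefficients are constant on a Zariski dense leaf, so they lie in $\C$. Thus $f\in\C$.
\end{proof}

\section{Realization of $\mathcal D$-groupoids}\label{s:realization}

\subsection{Fuchsian systems}
Recall that a $\mathcal D$-groupoid (algebraic Lie pseudogroup) on $V$ is determined by its field of differential invariants \cite[\S2]{BCD}. Let $Y_1,\dots,Y_s$ be rational vector fields on $V$, and let $Y_i^{(k)}$ be their prolongations to $\R_kV$. The smallest $\mathcal D$-groupoid whose Lie algebra contains the $Y_i$ is the one whose invariants of order $k$ form the field
$$
\mathbb E_k=\{f\in\C(\R_kV)\mid Y_1^{(k)}f=\dots=Y_s^{(k)}f=0\}.
$$

\begin{theorem}\label{th:realization}
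For all but countably many $\varepsilon\in\C$, the transversal Galois groupoid of
$$
X=\frac{\partial}{\partial t}+\varepsilon\sum_{i=1}^s\frac{Y_i}{t-i}
$$
is the smallest $\mathcal D$-groupoid on $V$ whose Lie algebra contains $Y_1,\dots,Y_s$. That is, $\mathbb F_k=\mathbb E_k$ for all $k$.
\end{theorem}

\begin{proof}
Let $C_0\subset\C$ be a countable algebraically closed field over which $V$ and the $Y_i$ are defined, and let $\varepsilon\notin C_0$. Fix $k$ and put $A=C_0(\R_kV)$. Let $E\subset A$ be the field of common first integrals of the $Y_i^{(k)}$, and $F\subset A(t,\varepsilon)$ the field of first integrals of $X^{(k)}$. Taking first integrals commutes with extension of constants, so it is enough to prove that the inclusion $E(\varepsilon)\subset F$ is an equality.

Give $A(t,\varepsilon)$ the $\varepsilon$-adic valuation, and let $\bar F\subset A(t)$ be the residue field of $F$. Elements whose residues are algebraically independent over $\bar F$ are algebraically independent over $F$. So $\trdeg(A(t)/\bar F)\le\trdeg(A(t,\varepsilon)/F)$, that is,
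\begin{equation}\label{eq:abh}
\trdeg(F/C_0)\le\trdeg(\bar F/C_0)+1 .
\end{equation}
Let $f=f_0+\varepsilon f_1+\cdots$ be an element of the valuation ring of $F$. The first two terms of the equation $X^{(k)}f=0$ are
$$
\frac{\partial f_0}{\partial t}=0,\qquad \frac{\partial f_1}{\partial t}=-\sum_{i}\frac{Y_i^{(k)}f_0}{t-i}.
$$
Thus $f_0\in A$. The derivative of a rational function of $t$ has no residues, so $Y_i^{(k)}f_0=0$ for all $i$. This shows $\bar F\subset E$, and by \eqref{eq:abh} the field $F$ is algebraic over $E(\varepsilon)$. But $E$ is algebraically closed in $A$, so $E(\varepsilon)$ is algebraically closed in $A(t,\varepsilon)$. Hence $F=E(\varepsilon)$.
\end{proof}

\begin{corollary}\label{co:model}
Let $\mathcal G$ be a $\mathcal D$-groupoid on $V$. Assume that finitely many rational vector fields of $\mathrm{Lie}(\mathcal G)$ generate a dense subalgebra of the formal Lie algebra $\mathrm{Lie}(\mathcal G)_p$ at a general point $p$. Then $\mathrm{Lie}(\mathcal G)_p$ is realized over $\C(t)$ for very general $p$.
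\end{corollary}

\begin{proof}
Apply Theorem \ref{th:realization} to these fields $Y_i$. The Galois algebra consists of the formal vector fields at $p$ that kill all the $\mathbb E_k$. It is a closed Lie algebra containing the $Y_i$, so it contains $\mathrm{Lie}(\mathcal G)_p$. The opposite inclusion holds because the invariants of $\mathcal G$ lie in the $\mathbb E_k$.
\end{proof}

This applies in particular to the action of a connected algebraic group on $V$. Indeed, by Rosenlicht's theorem the general orbits in $\R_kV$ are level sets of rational invariants.

\subsection{Primitive Lie algebras}

\begin{corollary}\label{co:primitive}
Every closed primitive subalgebra $L\subset W_n$ is realized over $\C(t)$.
\end{corollary}

\begin{proof}
Suppose that $L$ has finite dimension. It is determined up to conjugacy by the pair $(L,L_0)$, and $L_0$ contains no non-zero ideal of $L$. If $L$ is semisimple, then $L_0$ is its own normalizer, and so it is algebraic. Otherwise $L=L_0\ltimes A$, where $A$ is an abelian ideal on which $L_0$ acts faithfully and irreducibly. Then $L_0\subset\mathfrak{gl}(A)$ is semisimple, or the sum of a semisimple algebra and the scalars, and it is again algebraic. In both cases $L$ comes from a homogeneous space of an algebraic group.

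Suppose that $L$ has infinite dimension. By Cartan's classification \cite{Car,GQS}, it is the algebra of all formal vector fields, or of those that preserve a volume form or a symplectic form (exactly or up to a constant factor), or of those that preserve a contact structure. The standard model of each of these structures defines a $\mathcal D$-groupoid on $\C^n$. Its polynomial vector fields are dense in its formal Lie algebra at every point. It is classical that these graded Lie algebras of Cartan type are finitely generated (see \cite{Kac}). Corollary \ref{co:model} applies.
\end{proof}

\section{Inverse problem for area preserving equations}\label{s:plane}

In this section $m=1$, and $P\in\C[\xi]$ is a non-constant polynomial.

\subsection{Realization of admissible polynomials}
Let $T$ be one of the groups $\C\times\C^*$ or $\C^*\times\C^*$. Let $X_0,\partial$ be a basis of invariant vector fields on $T$ such that the orbits of $X_0$ are Zariski dense. The space
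$$
H=\C(T)/X_0\C(T)
$$
is a $\C[\xi]$-module, with $\xi$ acting by $\partial$. This action is unchanged if we add a constant multiple of $X_0$ to $\partial$. No algebraic curve of $T$ is invariant by $X_0$, so $X_0$ increases by one the order of every pole in $T$. In particular, \emph{a function with a simple pole along a curve of $T$ is non-zero in $H$}.

\begin{lemma}\label{lm:quadrature}
If the class of $f\in\C(T)$ in $H$ has annihilator $(P)$, then the Galois algebra of the vector field $X_0+f\partial_z$ on $T\times\C$ is $L_P$.
\end{lemma}

\begin{proof}
Write $P=\sum_{i=0}^e p_i\xi^i$ with $p_e\neq0$, and $P(\partial)f=X_0g$. Let $T^\circ$ be the open set where $f$ and $g$ are regular. Take local coordinates $(\tau,x)$ on $T$ with $X_0=\partial_\tau$ and $\partial=\partial_x$. On the transversal $\tau=\tau_0$, with coordinates $(x,z)$, consider the frames
$$
r(s_1,s_2)=\big(x_0+s_1,\ w(s_1)+s_2\big),\qquad w(s_1)=\sum_{j\ge0}w_j\,s_1^j/j! .
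$$
They form an invariant subvariety of $\R\F$, on which the lifted vector field is $X_0+\sum_j(\partial^jf)\,\partial/\partial w_j$. The equations
$$
\sum_i p_iw_{i+j}=\partial^jg\qquad(j\ge0)
$$
define in it an invariant subvariety $Q\simeq T^\circ\times\C^e$, with fibre coordinates $w_0,\dots,w_{e-1}$.

Along a leaf of $Q$, the functions $w_0,\dots,w_{e-1}$ are primitives of $f,\partial f,\dots,\partial^{e-1}f$, which are linearly independent in $H$. By Ostrowski's theorem \cite[Chapter VI]{Ko} these primitives are algebraically independent over $\C(T)$. So every leaf of $Q$ is Zariski dense in $Q$.

For a tangent vector to $Q$ with $\dot\tau_0=0$ we find
$$
\omega=\dot x_0\,\partial_{s_1}+(\dot w-\dot x_0w')\,\partial_{s_2}.
$$
On $Q$ we have $P(\partial_{s_1})w=g(\tau_0,x_0+s_1)$, whence $P(\partial_{s_1})(\dot w-\dot x_0w')=0$. So $\omega(T_rQ)\subset L_P$, and both spaces have dimension $e+1$. Every frame over $T^\circ\times\C$ is a $\Gamma$-translate of a point of $Q$, and we conclude by \eqref{eq:closure}.
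\end{proof}

\begin{proposition}\label{pr:admissible}
If $P$ is admissible, then $L_P$ is realized over $\C(t)$.
\end{proposition}

\begin{proof}
We find in a single module $H$, for each root $\lambda$ of multiplicity $e$, an element with annihilator $(\xi-\lambda)^e$. The sum of these elements has annihilator $(P)$, and Lemma \ref{lm:quadrature} applies.

Assume $d(P)\le1$. After rescaling $x$, the roots are integers. On $T=\C\times\C^*$, with coordinates $(t,y)$, take $X_0=\partial_t-y\partial_y$ and $\partial=y\partial_y$. For a non-zero root $\lambda$ we use $y^\lambda/t$. If $0$ is a root of multiplicity $e$, we use $t^{e-1}/(y-1)$. As $\xi$ acts on $H$ by $\partial_t$, this element is killed by $\xi^e$ and not by $\xi^{e-1}$.

Assume $d(P)=2$, so that all roots are simple. We can choose $\Q$-independent numbers $c_1,c_2$ such that each non-zero root $\lambda$ satisfies
$$
\frac1\lambda=\frac{pc_1+qc_2}{h}
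$$
with $p,q$ coprime integers and $h$ a positive integer, all depending on $\lambda$. On $T=\C^*\times\C^*$ take $X_0=c_2t\partial_t-c_1y\partial_y$ and $\partial=c_1^{-1}t\partial_t$. Modulo $X_0$ we have $\partial\equiv\frac{\lambda}{h}(p\,t\partial_t+q\,y\partial_y)$. Choose integers $i,j$ with $pi+qj=h$. Then
$$
\frac{t^iy^j}{t^qy^{-p}-1}
$$
is non-zero in $H$ and is killed by $\xi-\lambda$. For the root $0$ we use the constant $1$. It is non-zero in $H$: a solution of $X_0g=1$ would have no poles in $T$, and the image under $X_0$ of a Laurent polynomial has no constant term.

In both cases the foliation is of the form \eqref{eq:system}.
\end{proof}

\begin{example}
For $\kappa\notin\Q$, Lemma \ref{lm:quadrature} shows that the system
$$
t\frac{dy}{dt}=\kappa y,\qquad t\frac{dz}{dt}=\frac{y}{t-1}+\frac{t}{y-1}
$$
has Galois algebra $\C\ltimes\C^2$ with weights $1$ and $-1/\kappa$. This is not the Lie algebra of any algebraic group.
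\end{example}

\subsection{Curve subfields and residues}
Let $K\supset\C$ be algebraically closed. A \emph{curve subfield} is an algebraically closed subfield $\mathbf k\subset K$ of transcendence degree one over $\C$.

Let $g\in K\setminus\mathbf k$, and let $K'\subset K$ be a finitely generated extension of $\mathbf k$ containing $g$. We always take $K'$ large enough to carry the finitely many forms under discussion. There is a divisorial valuation $v$ of $K'/\mathbf k$ with $v(g)\ne0$. The completion of $K'$ is $\kappa((s))$, with a coefficient field $\kappa\supset\mathbf k$. Expand a form as $\sum_j s^j(\beta_j+\frac{ds}{s}\wedge\gamma_j)$ with $\beta_j,\gamma_j\in\Omega^\bullet_\kappa$, and define its residue $\Res_v$ to be $\gamma_0$. The map $\Res_v$ vanishes on $\Omega^\bullet_{\mathbf k}$. It anticommutes with $d$ and with left multiplication by $\Omega^1_{\mathbf k}$. For $0\neq h\in K'$ and $\beta\in\Omega^\bullet_{\mathbf k}$ we have
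$$
\Res_v\Big(\frac{dh}{h}\wedge\beta\Big)=v(h)\,\beta .
$$

\begin{lemma}\label{lm:LPT}
Let $\eta,\theta\in\Omega^1_K$ satisfy $d\eta=0$ and $d\theta=\eta\wedge\theta$. Assume that $\eta$ is not of the form $dg/g$, and that $\theta$ is not of the form $df-f\eta$, with $f,g\in K$. Then there are a curve subfield $\mathbf k$, forms $\eta_0,\theta_0\in\Omega^1_{\mathbf k}$, and $f,g\in K$ with $g\neq0$, such that
$$
\eta=\eta_0+\frac{dg}{g},\qquad\theta=g\theta_0+df-f\eta .
$$
\end{lemma}

\begin{proof}
The Riccati equation $dw=w\eta+\theta$ is integrable. It is the projectivization of a flat meromorphic $\mathfrak{sl}_2$-connection on a projective model of a finitely generated subfield of $K$. By \cite[Theorem E]{LPT}, either such a connection has Zariski dense monodromy, or an element of $\mathrm{PGL}_2(K)$ transforms its Riccati equation into one of the following:
\begin{itemize}
\item[(1)] $dw_0=w_0\eta_0$;
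\item[(2)] $dw_0=\theta_0$;
\item[(3)] an equation with coefficients in $\Omega^1_{\mathbf k}$, for a curve subfield $\mathbf k$.
\end{itemize}
Our equation has affine monodromy, so one of these three cases holds. By hypothesis its only solution in $\mathbb P^1(K)$ is $\infty$, and this excludes (1). In case (3) the unique solution is fixed by $\mathrm{Aut}(K/\mathbf k)$. So it lies in $\mathbb P^1(\mathbf k)$, and we may assume that it is $\infty$. In cases (2) and (3) the transformation therefore fixes $\infty$, and is of the form $w=gw_0+f$. The new equation is $dw_0=w_0\eta_0+\theta_0$, where $\eta_0,\theta_0$ are given by the formulas of the statement. Case (2) would give $\eta=dg/g$, so we are in case (3).
\end{proof}

\subsection{The arithmetic obstruction}

\begin{proposition}\label{pr:obstruction}
If a Galois algebra is isomorphic to $L_P$, then $P$ is admissible.
\end{proposition}

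\begin{proof}
Take $K$ as in Proposition \ref{pr:forms}. The coefficient of $\partial_x$ gives a non-zero closed form $\alpha$. The dual of the solution space of $P(\partial)$ is the module $\C[\xi]/(P)$. Hence each root $\lambda$ gives a structure form $\theta_\lambda$ independent of $\alpha$, and each multiple root gives also a form $\theta'_\lambda$, with
\begin{equation}\label{eq:roots}
d\theta_\lambda=\lambda\alpha\wedge\theta_\lambda,\qquad d\theta'_\lambda=\lambda\alpha\wedge\theta'_\lambda+\alpha\wedge\theta_\lambda .
\end{equation}
Properties (b) and (c) of Proposition \ref{pr:forms} have three consequences:
\begin{itemize}
\item[(i)] $\alpha\notin\Omega^1_{\mathbf k}$ for every curve subfield $\mathbf k$;
\item[(ii)] $\lambda\alpha$ is not of the form $dg/g$ if $\lambda\ne0$;
\item[(iii)] $\theta_\lambda$ is not of the form $df+h\alpha$ with $f,h\in K$.
\end{itemize}
So Lemma \ref{lm:LPT} applies to $(\lambda\alpha,\theta_\lambda)$ for each non-zero root $\lambda$. We obtain a curve subfield $\mathbf k_\lambda$ and a decomposition
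\begin{equation}\label{eq:pencil}
\lambda\alpha=\eta_\lambda+\frac{dg_\lambda}{g_\lambda},\qquad\eta_\lambda\in\Omega^1_{\mathbf k_\lambda}.
\end{equation}
By (i) we have $g_\lambda\notin\mathbf k_\lambda$. Choose a valuation $v_\lambda$ as above, trivial on $\mathbf k_\lambda$ and with $v_\lambda(g_\lambda)\ne0$. Then
\begin{equation}\label{eq:residue}
\Res_{v_\lambda}\alpha=\frac{v_\lambda(g_\lambda)}{\lambda}\ne0 .
\end{equation}

\emph{Step 1: the non-zero roots are simple.} Suppose that $\lambda\neq0$ is a multiple root. Write $\theta_\lambda=g_\lambda\beta+df-\lambda f\alpha$ with $\beta\in\Omega^1_{\mathbf k_\lambda}$, and put $\nabla=d-\eta_\lambda\wedge$. We have $d-\lambda\alpha\wedge=g_\lambda\circ\nabla\circ g_\lambda^{-1}$. So \eqref{eq:roots} gives
$$
\nabla\Big(\frac{\theta'_\lambda+f\alpha}{g_\lambda}\Big)=\alpha\wedge\beta=\frac1\lambda\,\frac{dg_\lambda}{g_\lambda}\wedge\beta .
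$$
Taking residues at $v_\lambda$ we get $\beta=\nabla\psi$ with $\psi\in\kappa$. Then $d\psi\in\kappa\cdot\Omega^1_{\mathbf k_\lambda}$, so $\psi$ is algebraic over $\mathbf k_\lambda$, and hence lies in $\mathbf k_\lambda$. Therefore $\theta_\lambda=(d-\lambda\alpha)(g_\lambda\psi+f)$, which contradicts (iii).

\emph{Step 2: $d(P)\le2$.} If $d(P)\le1$ there is nothing more to prove. Assume from now on that $\lambda,\mu$ are non-zero roots with $\lambda/\mu\notin\Q$. We have $\mathbf k_\lambda\ne\mathbf k_\mu$, since otherwise the residue \eqref{eq:residue} would also be equal to $v_\lambda(g_\mu)/\mu$. So these two fields are algebraically independent. By \eqref{eq:pencil},
$$
\frac{\eta_\lambda}{\lambda}-\frac{\eta_\mu}{\mu}=\frac1\mu\frac{dg_\mu}{g_\mu}-\frac1\lambda\frac{dg_\lambda}{g_\lambda}.
$$
Read this identity on a variety $U$ on which $g_\lambda,g_\mu$ are units, with a dominant morphism $U\to C_\lambda\times C_\mu$ to a product of curves carrying $\eta_\lambda$ and $\eta_\mu$. A general fibre of $U\to C_\mu$ contains an irreducible curve $C$ dominating $C_\lambda$. Restrict the identity to $C$, and embed $\C(C)$ in $\mathbf k_\lambda$ over $\C(C_\lambda)$. We obtain $\frac{\eta_\lambda}{\lambda}=\frac1\mu\frac{db}{b}-\frac1\lambda\frac{db'}{b'}$ with $b,b'\in\mathbf k_\lambda$. Setting $a=g_\lambda/b'$, we have
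\begin{equation}\label{eq:log}
\alpha=\frac1\lambda\frac{da}{a}+\frac1\mu\frac{db}{b}.
\end{equation}
For any non-zero root $\nu$, computing the residue \eqref{eq:residue} at $v_\nu$ from \eqref{eq:log} gives $\nu^{-1}\in\Q\lambda^{-1}+\Q\mu^{-1}$.

\emph{Step 3: under the same assumption, $0$ is not a multiple root.} Put $\alpha'=\frac{1}{\bar\lambda}\frac{da}{a}+\frac1{\bar\mu}\frac{db}{b}$. We first note that a closed form $h\alpha$ or $h\alpha'$, with $h\in K$, has $h\in\C$. For $\alpha$ this is property (c). If $h\alpha'$ is closed and $h\notin\C$, then $dh\wedge\alpha'=0$. As $\alpha'$ is closed, it lies in $\Omega^1_{\mathbf k}$ for the curve subfield $\mathbf k$ containing $h$. So $v(a)/\bar\lambda+v(b)/\bar\mu=0$ for every divisorial valuation $v$ trivial on $\mathbf k$. This forces $v(a)=v(b)=0$. Hence $a,b\in\mathbf k$, contrary to (i).

Suppose that $0$ is a multiple root. By \eqref{eq:roots} the corresponding form $\theta$ is closed and $\alpha\wedge\theta$ is exact. Choose a smooth affine variety $U$ on which this holds and $a,b$ are units. Let $\bar U$ be a smooth projective compactification with normal crossing boundary. We use the mixed Hodge structure of $H^\bullet(U,\C)$ and Deligne's bigrading $I^{p,q}$, which is compatible with the cup product \cite{De}. Write
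$$
[\theta]=[\sigma]+[\bar\zeta],
$$
where $\sigma$ is a logarithmic $1$-form and $\zeta$ is a holomorphic $1$-form on $\bar U$. We have $[\alpha]\in I^{1,1}$, $[\sigma]\in I^{1,1}\oplus I^{1,0}$ and $[\bar\zeta]\in I^{0,1}$. Therefore $[\alpha]\cup[\sigma]$ and $[\alpha]\cup[\bar\zeta]$ vanish separately. The conjugate of $[\alpha]$ is $-[\alpha']$, so $[\alpha']\cup[\zeta]=0$ as well.

Global logarithmic forms are closed and inject into cohomology \cite{De}. Hence $\alpha\wedge\sigma=0$ and $\alpha'\wedge\zeta=0$. By the remark above, $\sigma=c\alpha$ and $\zeta=c'\alpha'$ with $c,c'\in\C$. The form $\alpha'$ has a non-zero residue on $\bar U$, so $c'=0$. Thus $\theta-c\alpha$ is zero in $H^1(U,\C)$. Since $U$ is affine, it is the differential of a regular function. This contradicts (iii).
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
Let $L$ be a closed transitive Lie algebra of area preserving formal vector fields in two variables. If $L$ is conjugate to $L_P$ with $P$ not admissible, then $L$ is not the Galois algebra of any algebraic foliation. In all other cases $L$ is realized over $\C(t)$.
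\end{theorem}

\begin{proof}
We go through the list of Lemma \ref{lm:list}. Case (6) is settled by Propositions \ref{pr:admissible} and \ref{pr:obstruction}. Cases (1) and (2) are primitive.

In cases (3), (4) and (5), $L$ is the formal Lie algebra, at a point of $\C^2$, of a $\mathcal D$-groupoid of maps
$$
(x,z)\longmapsto\Big(\phi(x),\ \frac{z}{\phi'(x)}+\psi(x)\Big).
$$
Here $\phi$ is a translation, an affine map, a homography or arbitrary, according to the case. The function $\psi$ is arbitrary in (3), a polynomial of degree less than $e$ in (4), and equal to $c\,\phi''/\phi'^2$ in (5). The points where the Lie algebra is transitive form a connected Zariski open set. Local flows conjugate the formal Lie algebras at any two of them, so we may work at a very general point.

The fields $x^j\partial_x$ with $j\le3$ generate all polynomial vector fields on the line. In case (3), take those fields $Y(x^j,0)$ with $j\le3$ that belong to the algebra, together with $Y(0,1/(x-1))$. They generate a dense subalgebra, because the derivatives of $1/(x-1)$ span a dense subspace of the formal series at any point $x\neq1$. In case (4) the algebra has a finite basis of polynomial fields. In case (5), take those fields $Y(x^j,c(x^j)'')$ with $j\le3$ that belong to the algebra. In each case Corollary \ref{co:model} applies.
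\end{proof}

\begin{corollary}\label{co:three}
Every complex Lie algebra of dimension three is isomorphic to a Galois algebra, with the single exception of $L_{(\xi-1)^2}=\langle\partial_x,\ e^x\partial_z,\ xe^x\partial_z\rangle$.
\end{corollary}

\begin{proof}
Such an algebra is $\mathfrak{sl}_2$ or a semidirect product $\C\ltimes_A\C^2$. It is algebraic if it is $\mathfrak{sl}_2$, or if the matrix $A$ is scalar. Otherwise it is $L_P$, where $P$ is the characteristic polynomial of $A$. A quadratic polynomial is admissible unless it has a non-zero double root.
\end{proof}

\section{Homogeneity theorem}\label{s:cone}

\subsection{The general statement}
Let $L$ be a Galois algebra, and let $N$ be a closed ideal such that $\mathfrak a=L/N$ is abelian of finite dimension $m$. Fix a basis $\xi_1,\dots,\xi_m$ of $\mathfrak a$, and let $R=\C[\xi_1,\dots,\xi_m]$ be the ring of polynomial functions on $\mathfrak a^*=\C^m$. The space
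$$
B=\{b\in N^*\mid b([N,N])=0\}
$$
is an $R$-module, with $(\xi_ib)(Y)=b([\xi_i,Y])$.

\begin{theorem}\label{th:cone}
Let $Z\subset\C^m$ be the zero set of an associated prime $\mathfrak p$ of $B$. Then either $Z$ is a cone with vertex at the origin, or $Z$ lies in an affine hyperplane that does not contain the origin.
\end{theorem}

The proof interprets $Z$ as a jump locus for twisted de Rham cohomology. For a closed regular $1$-form $\eta$ on a smooth affine variety $U$, let $H^j(U,\eta)$ be the cohomology of the complex of regular forms with differential $d-\eta\wedge$. Given forms $\alpha_1,\dots,\alpha_m$ and a point $c\in\C^m$, we write $c\cdot\alpha=\sum c_i\alpha_i$.

\begin{proposition}\label{pr:vanishing}
Assume $\dim Z>0$. There are a smooth affine variety $U$ and closed regular $1$-forms $\alpha_1,\dots,\alpha_m$ on $U$ with the following properties.
\begin{itemize}
\item[(a)] For every subvariety $Z'\subset\C^m$ of positive dimension, $H^{\dim Z'}(U,c\cdot\alpha)=0$ at each generic point $c$ of $Z'$.
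\item[(b)] $H^{\dim Z+1}(U,c\cdot\alpha)\ne0$ at each generic point $c$ of $Z$.
\end{itemize}
Here generic means generic over a countable algebraically closed field of definition of $U$, the $\alpha_i$ and the subvariety.
\end{proposition}

\begin{proof}
Take $K$ as in Proposition \ref{pr:forms}. The basis of $\mathfrak a^*$ dual to the $\xi_i$ gives independent closed forms $\alpha_i$. Put $\vol=\alpha_1\wedge\dots\wedge\alpha_m$. Let $\vol_i$ be the product of the $\alpha_j$ with $j\neq i$, with the sign for which $\alpha_i\wedge\vol_i=\vol$.

The field $K$ is the filtered union of the rings $\mathcal O(U)$ of smooth affine varieties $U$ on which the $\alpha_i$ are regular and pointwise independent. For such a $U$, consider the complex of free $R$-modules
$$
\mathcal C_U=\Omega^\bullet(U)\otimes_\C R,\qquad D=d-\sum_i\xi_i\,\alpha_i\wedge ,
$$
and its subcomplex of vector spaces $\mathcal A_U=(\vol\wedge\Omega^\bullet(U),d)$. Filter both by the degree in $\xi$ minus the degree of the form. On the graded complex of $\mathcal C_U$ the differential is the Koszul differential $-\sum\xi_i\alpha_i\wedge$, whose cohomology is $\vol\wedge\Omega^\bullet(U)$. The filtration is exhaustive and bounded below. So $\mathcal A_U\to\mathcal C_U$ is a quasi-isomorphism.

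It follows that $H^j(\mathcal C_U)=0$ for $j<m$. By property (c) of Proposition \ref{pr:forms} we have $H^m(\mathcal C_U)=\C\,\vol$. This module is supported at the origin, since $D\vol_i=-\xi_i\vol$.

For $b\in B$, let $\theta_b$ be the structure form of an extension of $b$ to $L$. It is well defined modulo the $\alpha_i$. By property (a),
$$
d\theta_b\equiv\sum_i\alpha_i\wedge\theta_{\xi_ib}\qquad\text{modulo the forms }\alpha_i\wedge\alpha_j .
$$
Therefore $\vol\wedge\theta_b$ is closed, and
$$
D(\vol_i\wedge\theta_b)=\vol\wedge\theta_{\xi_ib}-\xi_i\,\vol\wedge\theta_b .
$$
So $b\mapsto[\vol\wedge\theta_b]$ is an $R$-linear map from $B$ to $\varinjlim_UH^{m+1}(\mathcal C_U)$. It is injective. Indeed, if $\vol\wedge\theta_b=d(f\,\vol)$, then $df$ is in the span of $\theta_b$ and the $\alpha_i$. Thus $f$ is constant, $\vol\wedge\theta_b=0$, and $b=0$ by property (b). As $\mathfrak p$ is finitely generated, we can now fix $U$ such that $\mathfrak p$ is the annihilator of an element of $H^{m+1}(\mathcal C_U)$.

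Let $\mathfrak q$ be the ideal of a subvariety of dimension $e>0$, and let $\kappa(\mathfrak q)$ be its residue field. The cohomology of the localization $(\mathcal C_U)_{\mathfrak q}$ vanishes in degrees at most $m$. The local ring $R_{\mathfrak q}$ is regular of dimension $m-e$, so $\kappa(\mathfrak q)$ has a Koszul resolution of that length. The spectral sequence
$$
\mathrm{Tor}_i^{R_{\mathfrak q}}\big(H^j(\mathcal C_U)_{\mathfrak q},\kappa(\mathfrak q)\big)\Longrightarrow H^{j-i}\big(\mathcal C_U\otimes_R\kappa(\mathfrak q)\big)
$$
then gives
$$
H^{e}\big(\mathcal C_U\otimes_R\kappa(\mathfrak q)\big)=0,\qquad
H^{e+1}\big(\mathcal C_U\otimes_R\kappa(\mathfrak q)\big)\simeq\{h\in H^{m+1}(\mathcal C_U)_{\mathfrak q}\mid\mathfrak qh=0\}.
$$
The last space is non-zero for $\mathfrak q=\mathfrak p$.

Finally, let $C_0$ be a field of definition as in the statement, and let $c$ be a generic point of the subvariety. The complex $\mathcal C_U\otimes_R\kappa(\mathfrak q)$ and the complex computing $H^\bullet(U,c\cdot\alpha)$ are obtained by extension of scalars from the same complex over $C_0(c)$. This proves (a) and (b).
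\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Suppose that neither conclusion holds. Then $e=\dim Z$ is positive, the affine span $A$ of $Z$ is a linear subspace, and the Zariski closure $Z'$ of $\C^*Z$ has dimension $e+1$. Take $U$ and the $\alpha_i$ from Proposition \ref{pr:vanishing}. Let $C_0$ be a countable algebraically closed field of definition of these data and of $Z$. Consider the holomorphic map
$$
\chi\colon\C^m\to\mathbb T=\mathrm{Hom}(H_1(U,\mathbb Z),\C^*),\qquad\chi(c)(\gamma)=\exp\int_\gamma c\cdot\alpha .
$$

We claim that a regular function on $\mathbb T$ that vanishes on $\chi(Z)$ vanishes on $\chi(A)$. Its pull-back by $\chi$ is a finite sum $\sum a_\nu\exp(l_\nu)$, where the $l_\nu$ are linear forms. Group together the terms for which $l_\nu-l_{\nu'}$ is constant on $Z$, or equivalently on $A$. Exponentials of regular functions on $Z$ with pairwise non-constant differences are linearly independent. So the sum of each group vanishes on $Z$. On $A$ this sum is a constant multiple of a single exponential, so it vanishes on $A$ too. This proves the claim.

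There are countably many closed subsets of $\mathbb T$ defined over $\Q$, and the preimage of each of them in $Z$ is a closed analytic subset. By Baire's theorem we can choose $c\in Z$, generic over $C_0$, such that any of these subsets that contains $\chi(c)$ contains $\chi(Z)$, and hence $\chi(A)$.

By Lemma \ref{lm:ray}, there is a closed subset $\Sigma\subset\mathbb T$ defined over $\Q$ such that, for every real $s>0$,
$$
H^{e+1}(U,sc\cdot\alpha)\ne0\iff\chi(sc)\in\Sigma .
$$
Proposition \ref{pr:vanishing}(b) gives $\chi(c)\in\Sigma$. Thus $\chi(A)\subset\Sigma$, and $H^{e+1}(U,sc\cdot\alpha)\neq0$ for all $s>0$. But if $s$ is transcendental over $C_0(c)$, then $sc$ is a generic point of $Z'$. This contradicts Proposition \ref{pr:vanishing}(a).
\end{proof}

\subsection{Equations with constant coefficients}

\begin{corollary}\label{co:pde}
Let $P\in\C[\xi_1,\dots,\xi_m]$ be irreducible of degree at least $2$. If $L_P$ is a Galois algebra then $P$ is homogeneous. Conversely, if $P$ is homogeneous and $m\le3$ or $\deg P=2$, then $L_P$ is realized over $\C(t)$.
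\end{corollary}

\begin{proof}
Let $N\subset L_P$ be the ideal of the fields $u\partial_z$. The pairing $(q,u)\mapsto (q(\partial)u)(0)$ identifies $B$ with $R/(P)$. The hypersurface $P=0$ lies in no hyperplane, so by Theorem \ref{th:cone} it is a cone.

For the converse, it is enough to find an algebraic function $u(x)$ whose annihilator in $\C[\partial]$ is exactly $(P)$. By duality its derivatives are then dense among the formal solutions of $P(\partial)$ at a general point. Corollary \ref{co:model} then applies to the fields $\partial_{x_i}$ and $u\partial_z$, and to the pull-back of $\mathcal G_P$ to a covering on which $u$ is rational.

If $\deg P=2$, we may assume $P=\xi_1^2+\dots+\xi_k^2$ with $3\le k\le m$. Put $\rho^2=x_1^2+\dots+x_k^2$. The function $\rho^{2-k}$ is harmonic. For a homogeneous harmonic polynomial $h$ of degree $e$ in $k$ variables, Hobson's formula gives
$$
h(\partial)\rho^{2-k}=\Big(\prod_{j=0}^{e-1}(2-k-2j)\Big)\,h(x)\,\rho^{2-k-2e}.
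$$
Every polynomial in $\xi_1,\dots,\xi_k$ is harmonic modulo $P$. So $u=\rho^{2-k}/(x_{k+1}\cdots x_m)$ has annihilator $(P)$.

If $m\le 3$, irreducibility forces $m=3$. Let $C\subset\mathbb P^2$ be the curve $P=0$, locally parameterized by $\xi(s)=(s,y(s),1)$. The incidence variety $\{(\xi,x)\in C\times\C^3\mid\xi\cdot x=0\}$ is irreducible and generically finite over $\C^3$. On it we have the rational function
$$
u=\frac{1}{\xi'(s)\cdot x}=\Res\frac{ds}{\xi(s)\cdot x},
$$
the residue being taken at the given root of $\xi(s)\cdot x$. It is homogeneous in $x$, so its annihilator is a homogeneous ideal. For $q$ homogeneous of degree $e$,
$$
q(\partial)u=(-1)^e\,e!\,\Res\frac{q(\xi(s))\,ds}{(\xi(s)\cdot x)^{e+1}} .
$$
In particular $P(\partial)u=0$. If $q\notin(P)$, take a general point of $C$, and let $x^0$ define its tangent line. Near this point $\xi(s)\cdot x^0=\sigma^2$ for a local coordinate $\sigma$, and $q(\xi(s))ds=g(\sigma)d\sigma$ with $g(0)\ne0$. At $x=x^0-(0,0,\delta)$ we get
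$$
q(\partial)u=(-1)^e\frac{d^e}{d\delta^e}\Big(\frac{g(\sqrt\delta)}{2\sqrt\delta}\Big),
$$
which is unbounded as $\delta\to0$. Hence $q(\partial)u\neq0$.
\end{proof}

\appendix

\section{Area preserving Lie algebras of the plane}\label{a:list}

The following list is a part of the classification of Lie and Cartan, which we prove in the form needed above. For functions $h,u$ of $x$, put
$$
Y(h,u)=h\,\partial_x+(u-h'z)\,\partial_z .
$$
These are the vector fields that preserve $dx\wedge dz$ and the foliation $dx=0$. Let $\mathfrak w_j$, for $j=0,1,2$, be the space of polynomials in $x$ of degree at most $j$, and let $\mathfrak w_\infty=\C[[x]]$. By Lie's theorem, every closed transitive subalgebra of $W_1$ is conjugate to one of the four algebras $\mathfrak w_j\partial_x$.

\begin{lemma}\label{lm:list}
A closed transitive subalgebra $L\subset W_2$ that preserves an area form is conjugate to one of the following, taken at a point $(0,z_0)$ where it is transitive:
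\begin{itemize}
\item[(1)] all area preserving fields;
\item[(2)] the special affine algebra $\mathfrak{sl}_2\ltimes\C^2$;
\item[(3)] the fields $Y(h,u)$ with $h\in\mathfrak w_j$ and $u$ arbitrary, for $j\in\{0,1,2,\infty\}$;
\item[(4)] the fields $Y(h,u)$ with $h\in\mathfrak w_1$ and $u$ a polynomial of degree less than $e$, for some $e\ge0$;
\item[(5)] the fields $Y(h,ch'')$ with $h\in\mathfrak w_j$, for $j\in\{2,\infty\}$ and some $c\in\C$;
\item[(6)] $L_P$, for a non-constant $P\in\C[\xi]$.
\end{itemize}
\end{lemma}

\begin{proof}
If the linear isotropy is all of $\mathfrak{sl}_2$, then $L$ is primitive, and it is classical that $L$ is (1) or (2); see \cite{SS}. Otherwise the linear isotropy fixes a line. The preimage of this line in $L$ is a subalgebra containing $L_0$, so $L$ preserves a formal foliation. Choose coordinates in which this foliation is $dx=0$, the area form is $dx\wedge dz$, and the image of $L$ in $W_1$ is $\mathfrak w_j\partial_x$.

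Let $S=\{u\mid u\partial_z\in L\}$. Since $[Y(h,\cdot),u\partial_z]=(hu)'\partial_z$, the closed subspace $S$ is stable under $u\mapsto(hu)'$ for $h\in\mathfrak w_j$. Taking $h=1$ and passing to the annihilator of $S$, we see that $S=\ker P(\partial)$ for some polynomial $P$. If $P=0$ we are in case (3). Assume $P\neq0$.

The algebra $L$ consists of the $Y(h,u)$ with $u\equiv\gamma(h)$ modulo $S$, where $\gamma\colon\mathfrak w_j\to\C[[x]]/S$ is a continuous linear map satisfying
\begin{equation}\label{eq:cocycle}
\gamma(h_1h_2'-h_1'h_2)=(h_1\gamma(h_2))'-(h_2\gamma(h_1))' .
\end{equation}
The change of coordinate $z\mapsto z+\psi(x)$ adds $(h\psi)'$ to $\gamma(h)$. So we may assume $\gamma(1)=0$, and then \eqref{eq:cocycle} gives $\gamma(h')=\gamma(h)'$. If $j=0$ we are in case (6), and $P$ is non-constant by transitivity.

If $j\ge1$, stability under $u\mapsto(xu)'$ forces $S$ to be the space of polynomials of degree less than some $e\ge0$. As $\gamma(x)'=0$, the class $\gamma(x)$ is a multiple of $x^e$. Taking for $\psi$ a suitable multiple of $x^e$, we obtain $\gamma(1)=\gamma(x)=0$. For $j=1$ this is case (4).

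If $j\ge2$, stability under $u\mapsto(x^2u)'$ gives $S=0$. By \eqref{eq:cocycle} we have $(i-1)\gamma(x^i)=(x\gamma(x^i))'$, so $\gamma(x^i)$ is a multiple of $x^{i-2}$ for $i\ge2$. Together with $\gamma(x^i)'=i\gamma(x^{i-1})$, this gives $\gamma(h)=ch''$. This is case (5).
\end{proof}

\section{Twisted de Rham cohomology along a ray}\label{a:ray}

Let $\eta$ be a closed regular $1$-form on a smooth affine variety $U$. Put $\mathbb T=\mathrm{Hom}(H_1(U,\mathbb Z),\C^*)$, and let $\chi_s\in\mathbb T$ be the character $\gamma\mapsto\exp(s\int_\gamma\eta)$.

\begin{lemma}\label{lm:ray}
For each $j$ there is a Zariski closed subset $\Sigma\subset\mathbb T$, defined over $\Q$, such that for every real $s>0$ we have $H^j(U,s\eta)\ne0$ if and only if $\chi_s\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\bar U$ be a smooth projective compactification whose boundary $\Delta$ has simple normal crossings. Near a point where $\Delta=\{z_1\cdots z_l=0\}$ we can write
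$$
\eta=d\phi+\sum_{i=1}^la_i\frac{dz_i}{z_i},
$$
with $a_i\in\C$ and $\phi$ meromorphic with poles on $\Delta$. The function $\phi$ is well defined up to a holomorphic function. So $\mathcal O+\mathcal O\phi$ is a globally defined fractional ideal, which is trivial on $U$. After blowing up above $\Delta$ we may assume that it is invertible. Then locally either $\phi$ is holomorphic, or $1/\phi$ is a unit times a monomial in the $z_i$. This means that the connections $d-s\eta$ are good on $(\bar U,\Delta)$.

Let $\widetilde U\to\bar U$ be the real oriented blow-up of the components of $\Delta$. It is a compact manifold with corners, homotopy equivalent to $U$. For a good connection, the de Rham complex with moderate growth on $\widetilde U$ computes the algebraic de Rham cohomology, and it has a cohomology sheaf in degree zero only \cite[\S4, Proposition 4.3]{Hi}. Here this is the sheaf of those multiples of $\exp(s\int\eta)$ that have moderate growth.

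Above the poles of $\phi$, the argument of $\phi$ extends analytically to $\widetilde U$. Let $E\subset\widetilde U$ be the closed set of points above these poles where $\cos(\arg\phi)\ge0$. For every $s>0$, the function $\exp(s\int\eta)$ has moderate growth near a point exactly when that point is not in $E$. Hence
$$
H^j(U,s\eta)\simeq H^j(\widetilde U,E;\C_{\chi_s}),
$$
where $\C_\chi$ is the local system with monodromy $\chi$.

The pair $(\widetilde U,E)$ does not depend on $s$. It is compact and semianalytic, so it has a finite triangulation. The groups $H^j(\widetilde U,E;\C_\chi)$ are therefore computed by evaluating at $\chi$ a finite complex of free modules of finite rank over $\mathbb Z[H_1(U,\mathbb Z)]$. The set $\Sigma$ of characters for which $H^j$ is non-zero is defined by the vanishing of minors of the differentials. So it is closed and defined over $\Q$.
\end{proof}

\end{document}
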